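\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fr}{\operatorname{Fr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Stratified bundles and small boundary]
{Stratified bundles on varieties with small boundary}
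\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth quasi-projective variety over an algebraically closed field of positive characteristic, and suppose that every line bundle on $X$ has a finite-dimensional space of sections. We prove Gieseker's conjecture for $X$: if $X$ is simply connected, then every stratified bundle on $X$ is trivial. This covers all varieties with a normal projective compactification whose boundary has codimension at least two, a case that Esnault and Srinivas had settled over $\overline{\FF}_p$. The proof starts from the Frobenius adjunction used by Dao and Se for modules of finite $F$-type. It needs neither stability of sheaves nor specialization of fundamental groups. The same adjunction shows that stratified bundles on the regular locus of a complete strongly $F$-regular singularity have finite monodromy.
\end{abstract}

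\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $X$ be a smooth quasi-projective variety of dimension $d$ over $k$. Varieties are integral. We write $F$ for the absolute Frobenius morphism and $\pi_1$ for the \'etale fundamental group.

This paper compares bundles that can be divided by Frobenius indefinitely with bundles that Frobenius returns to themselves. We begin with the definitions.

\begin{defn}\label{defn:intro}
\begin{enumerate}[label=(\arabic*),align=left,leftmargin=*,nosep]
\item A \emph{stratified bundle} is a sequence $E=(E_n)_{n\geqslant 0}$ of vector bundles together with isomorphisms $F^*E_{n+1}\cong E_n$. It is \emph{trivial} if it is isomorphic to a direct sum of copies of the constant sequence $(\OO)$ with its canonical isomorphisms.
\item A vector bundle $V$ is \emph{$F$-periodic} if $F^{f*}V\cong V$ for some $f>0$.
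\item A variety $Y$ is \emph{pseudoconcave} if $\dim_k H^0(Y,A)<\infty$ for every line bundle $A$ on $Y$.
\end{enumerate}
\end{defn}

Stratified bundles on $X$ are the same as $\OO_X$-coherent modules over the ring of differential operators \cite[Theorem 1.3]{Gi}. The $F$-periodic bundles come from representations of $\pi_1(X)$. Examples of pseudoconcave varieties include projective varieties, regular loci of normal projective varieties, and complements of negative definite configurations of curves on smooth projective surfaces (see section~\ref{sec:geom}).

Gieseker \cite{Gi} conjectured that a smooth projective variety with trivial $\pi_1$ carries only trivial stratified bundles, and Esnault and Mehta \cite{EM} proved it. The question for quasi-projective varieties is discussed in \cite{Es,Ki}. Kindler \cite{Ki} treated regular singular bundles with abelian monodromy, and Battiston \cite{Ba} treated homogeneous spaces. Langer and Zhang \cite{LZ} extended \cite{EM} to normal proper varieties, for bundles defined at the singular points as well.

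The result closest to ours is due to Esnault and Srinivas \cite{ES1}. They proved the conjecture when $X$ has a normal projective compactification with boundary of codimension at least two, provided that $k=\overline{\FF}_p$. Over a larger field, the method of \cite{EM} produces covers only on a reduction of $X$ to a finite field. It then appeals to the specialization theorem for $\pi_1$, which requires properness. To our knowledge the case of a general field has remained open.

Our main technical result (Theorem~\ref{thm:transfer}) says roughly that on a pseudoconcave variety, a constructible property of all $F$-periodic bundles passes to the terms of every stratified bundle. Its source is the computation
\begin{equation}\label{eq:adj}
 \Hom_R(M,F^e_*N)\cong F^e_*\Hom_R(F^{e*}M,N),
\end{equation}
which Dao and Se use in \cite[Theorem 3.8 and Corollary 3.11]{DS}. When the Frobenius pullbacks of $M$ are under control and a fixed module, such as the canonical module, splits off $F^e_*N$, this formula carries information back to $M$. In \cite{DS} the control is that $M$ has finite $F$-type. For a stratified bundle it is that $F^{n*}E_n$ does not depend on $n$. This places all but finitely many $E_n$ in one finite-dimensional family of matrices, on which Frobenius pullback acts with zero differential. As in \cite{EM}, Hrushovski's theorem gives periodic points over a finite field. Since the differential is zero, they lift to $k$. We obtain the following results.

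\begin{enumerate}[label=(\arabic*),align=left,leftmargin=*]
\item Gieseker's conjecture for every smooth quasi-projective pseudoconcave variety over every algebraically closed field of characteristic $p$. In particular, the theorem of Esnault--Srinivas holds with no restriction on $k$. See Theorem~\ref{thm:gieseker} and Corollaries~\ref{cor:normal} and \ref{cor:surface}.

\item Extensions to pseudoconcave varieties of two results known for projective ones: the relative theorem of Esnault--Srinivas \cite{ES2} (see also \cite{La}), and the theorem of Esnault--Sun \cite{ESu} on sums of stratified line bundles. See Theorems~\ref{thm:relative} and \ref{thm:abelian}.

\item A local version for complete strongly $F$-regular rings (Theorem~\ref{thm:local}). It is an analogue of the theorem of Greb--Kebekus--Peternell \cite{GKP} on flat bundles over the regular locus of a klt variety. Vial \cite[Theorem D]{Vi2} has proved an analogue for Frobenius-trivial bundles.
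\end{enumerate}

We do not settle the conjecture for all quasi-projective varieties; see Remark~\ref{rmk:open}.

\section{Notation and preliminary results}

\begin{notn}
\begin{enumerate}[label=(\alph*),align=left,leftmargin=*]
\item We use parts (1) and (2) of Definition~\ref{defn:intro} on any scheme of characteristic $p$. The dual of a bundle or module $V$ is $V^*$.
\item A constructible subset of a $k$-scheme of finite type is determined by its $k$-points. For a field $\kappa\supseteq k$, a \emph{$\kappa$-point} of such a subset is a $\kappa$-point of the scheme whose image lies in the subset.
\item By Chevalley's theorem, if $S\subseteq Y\times M$ is constructible, then so are its image in $M$ and the set of $t\in M$ whose whole fibre $Y_t$ lies in $S$.
\item A morphism $g\colon Y\to Z$ over a base has \emph{zero differential} if the map $g^*\Omega_Z\to\Omega_Y$ of relative differentials is zero. This property is inherited by restrictions to subschemes and by compositions with other morphisms.
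\end{enumerate}
\end{notn}

We quote two theorems.

\begin{thm}[{\cite[Proposition 4.1.1]{Ka}, \cite{LS}}]\label{thm:LS}
Let $q=p^f$, let $Z$ be a connected normal noetherian scheme over $\FF_q$, and let $V$ be a vector bundle of rank $r$ with $F^{f*}V\cong V$. Then $V\cong\mathbb{L}\otimes_{\FF_q}\OO_Z$, where $\mathbb{L}$ is the local system attached to a continuous representation $\pi_1(Z)\to GL_r(\FF_q)$. In particular, $V$ becomes trivial on a finite \'etale cover.
\end{thm}

\begin{thm}[{\cite{Hr}, \cite[Theorem 0.1]{Va}}]\label{thm:H}
Let $Y$ be a geometrically irreducible variety over $\FF_q$, with $q$-power Frobenius $\Fr$. Let $Y^\circ\subseteq Y$ be a nonempty open subset, and let $g\colon Y^\circ\to Y$ be a dominant $\FF_q$-morphism. Then $g(y)=\Fr^a(y)$ for some $y\in Y^\circ(\overline{\FF}_q)$ and some $a\geqslant1$.
\end{thm}

\begin{lemma}\label{lem:basic}
Let $Y$ be a pseudoconcave variety and $E$ a stratified bundle on $Y$.
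\begin{enumerate}[label=(\alph*),align=left,leftmargin=*,nosep]
\item We have $H^0(Y,\OO_Y)=k$. If every $E_n$ is a trivial bundle, then $E$ is trivial.
\item If $Y$ is quasi-projective, then every vector bundle on $Y$ has a finite-dimensional space of sections. If $Y$ is also smooth, then its connected finite \'etale covers are pseudoconcave.
\item If $Y$ is quasi-projective and every $E_n$ is a direct sum of line bundles, then $E$ is a direct sum of stratified line bundles.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ring $H^0(Y,\OO_Y)$ is a finite-dimensional domain over $k$, so it is $k$. The $p$-linear map $H^0(E_{n+1})\to H^0(E_n)$ sends a trivializing basis to a trivializing basis, so it is bijective. Lifting a basis of $H^0(E_0)$ through these maps trivializes $E$.

(b) On a quasi-projective variety, every vector bundle embeds in a direct sum of line bundles. The direct image of a line bundle under a finite \'etale map is a vector bundle.

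(c) Frobenius pullback gives injective $p$-linear ring maps $\End(E_{n+1})\to\End(E_n)$. These algebras are finite-dimensional by (b), so the maps are bijective for all $n\geqslant m$, say. A complete set of orthogonal idempotents of rank one in $\End(E_m)$ therefore lifts to all levels $n>m$, and pulls back to all levels $n<m$.
\end{proof}

\section{Main technical results}

Fix a projective closure $\overline X$ of $X$ and a very ample line bundle $H$ on $\overline X$. Put
\[
 L=\omega_X\otimes H^{d+1}|_X .
\]
For a field $\kappa\supseteq k$, we call a vector bundle $V$ on $X_\kappa$ \emph{bounded} if $V\otimes L$ and $V^*\otimes L$ are globally generated.

The first result is the global form of the argument with \eqref{eq:adj} and $N=\omega_R$. The use of Castelnuovo--Mumford regularity for Frobenius direct images is a known device; see \cite{Ke,Sc}.

\begin{prop}\label{prop:bounded}
If $E$ is a stratified bundle on $X$, then $E_n$ is bounded for all $n\gg0$.
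\end{prop}

\begin{proof}
Let $\mathcal G$ be a coherent extension of $E_0\otimes\omega_X$ to $\overline X$. For $1\leqslant i\leqslant d$ and $n\gg0$, Serre vanishing gives
\[
 H^i(\overline X,F^n_*\mathcal G\otimes H^{d+1-i})
 =H^i(\overline X,\mathcal G\otimes H^{p^n(d+1-i)})=0 .
\]
So $F^n_*\mathcal G\otimes H^{d+1}$ is $0$-regular, and hence globally generated. On $X$, adjunction gives
\[
 F^n_*\mathcal G|_X
 \cong F^n_*\mathcal{H}om(F^{n*}E_n^*,\omega_X)
 \cong \mathcal{H}om(E_n^*,F^n_*\omega_X).
\]
Since $X$ is smooth, the trace map $F^n_*\omega_X\to\omega_X$ is surjective. Thus $E_n\otimes L$ is a quotient of a globally generated sheaf. The same argument applies to the stratified bundle $(E_n^*)$.
\end{proof}

For the rest of this section we assume that $X$ is pseudoconcave. We fix a rank $r\geqslant1$ and put $N=r+d$.

\begin{notn}
Let $A$ be a line bundle on a pseudoconcave variety $Y$. We write $M(A)$ for the affine space of $N\times N$ matrices with entries in $H^0(Y,A^2)$. A $\kappa$-point $Q$ of $M(A)$ is a map
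\[
 Q\colon (A^{-1})^{\oplus N}\longrightarrow A^{\oplus N}
\]
on $Y_\kappa$. Let $T(A)\subseteq M(A)$ be the constructible set of matrices that have rank $r$ at every point of $Y$. For a $\kappa$-point $Q$ of $T(A)$ we put $V_Q=\im Q$. Since $Y_\kappa$ is reduced, $V_Q$ is a subbundle of $A^{\oplus N}$ of rank $r$, and its formation commutes with pullback.
\end{notn}

\begin{lemma}\label{lem:iso}
Let $A,A'$ be line bundles on a pseudoconcave variety $Y$.
\begin{enumerate}[label=(\alph*),align=left,leftmargin=*,nosep]
\item There are an affine space $W$ and a constructible set $I\subseteq T(A)\times T(A')\times W$ with the following property. For every field $\kappa\supseteq k$, a $\kappa$-point $(Q,Q')$ of $T(A)\times T(A')$ lifts to a $\kappa$-point of $I$ if and only if $V_Q\cong V_{Q'}$.
\item The set of $Q\in T(A)$ for which $V_Q$ is trivial is constructible. So is the set for which $V_Q$ is a direct sum of line bundles.
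\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $W$ be the space of $N\times N$ matrices with entries in $H^0(Y,A\otimes A')$. A homomorphism $u\colon V_Q\to V_{Q'}$ is determined by the composite
\[
 U\colon (A^{-1})^{\oplus N}\twoheadrightarrow V_Q\xrightarrow{\ u\ }V_{Q'}\hookrightarrow (A')^{\oplus N},
\]
which is a $\kappa$-point of $W$. Since $Y_\kappa$ is reduced, a matrix $U$ arises in this way exactly when
\begin{equation}\label{eq:hom}
 \ker Q(y)\subseteq\ker U(y),\qquad \im U(y)\subseteq\im Q'(y)
 \qquad\text{for all }y\in Y_\kappa .
\end{equation}
The map $u$ is an isomorphism exactly when all these inclusions are equalities. This last condition defines the constructible set $I$.

(b) For triviality, apply (a) with $A'=\OO_Y$ and a constant matrix $Q'$ of rank $r$. Next, fix distinct $\lambda_1,\dots,\lambda_r\in k$. The bundle $V_Q$ is a sum of line bundles if and only if it has an endomorphism $u$ such that each $u-\lambda_i$ has rank $r-1$ at every point. This means that some $U$ satisfies \eqref{eq:hom} with $Q'=Q$, and that each $U-\lambda_iQ$ has rank $r-1$ everywhere. The condition is constructible.
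\end{proof}

\begin{lemma}\label{lem:present}
Let $\kappa\supseteq k$ be a field. A bundle $V$ of rank $r$ on $X_\kappa$ is bounded if and only if $V\cong V_P$ for some $\kappa$-point $P$ of $T(L)$.
\end{lemma}

\begin{proof}
The bundle $V_P$ is a quotient of $(L^{-1})^{\oplus N}$ and a subbundle of $L^{\oplus N}$, so it is bounded.

Conversely, let $V$ be bounded, and choose a finite-dimensional space of sections that generates $V\otimes L$. The $N$-tuples of sections that fail to generate at a given geometric point form a set of codimension $N-r+1=d+1$. So a general $N$-tuple generates everywhere. Such a tuple exists over $\kappa$ because $\kappa$ is infinite. Doing the same for $V^*\otimes L$, we obtain a surjection $(L^{-1})^{\oplus N}\to V$ and a subbundle inclusion $V\to L^{\oplus N}$. Their composite is the required $P$.
\end{proof}

\begin{defn}
Let $C$ be a constructible subset of an affine space $M$. A map $\theta\colon C(k)\to M(k)$ is \emph{piecewise inseparable} if $C$ is a finite disjoint union of smooth locally closed subvarieties, on each of which $\theta$ is a $k$-morphism with zero differential.
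\end{defn}

\begin{lemma}\label{lem:theta}
Let $D$ be the set of $P\in T(L)$ such that $F^*V_P$ is bounded. Then $D$ is constructible. There is a piecewise inseparable map $\theta\colon D(k)\to T(L)(k)$ such that $V_{\theta(P)}\cong F^*V_P$ for all $P\in D(k)$.
\end{lemma}

\begin{proof}
Let $\pi\colon M(L)\to M(L^p)$ raise each entry of a matrix to the $p$th power. If $(w_\alpha)$ is a basis of $H^0(X,L^2)$, then $\pi$ is given on entries by
\[
 \textstyle\sum a_\alpha w_\alpha\longmapsto\sum a_\alpha^p\,w_\alpha^p .
\]
So $\pi$ is a $k$-morphism with zero differential. It maps $T(L)$ into $T(L^p)$, and $V_{\pi(P)}\cong F^*V_P$ for $k$-points $P$.

Let $I\subseteq T(L^p)\times T(L)\times W$ be as in Lemma~\ref{lem:iso}, and let $B\subseteq T(L^p)$ be its projection. By Lemma~\ref{lem:present}, the $k$-points of $B$ are the $Q$ for which $V_Q$ is bounded. Hence $D=T(L)\cap\pi^{-1}(B)$ is constructible.

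Let $Z\subseteq B$ be a locally closed subvariety, with generic point $\eta$ and function field $\kappa$. The bundle $V_\eta$ becomes bounded over some extension of $\kappa$. Global generation descends along field extensions, so $V_\eta$ is bounded over $\kappa$ itself. By Lemmas~\ref{lem:present} and \ref{lem:iso}, $\eta$ lifts to a $\kappa$-point of $I$. This point spreads out to a section of $I\to B$ over a dense open subset of $Z$.

By noetherian induction, $B$ is a finite disjoint union of locally closed subvarieties over each of which $I\to B$ has a section. The middle components of these sections define a map $\rho\colon B(k)\to T(L)(k)$. It is a morphism on each piece, and $V_{\rho(Q)}\cong V_Q$. Put $\theta=\rho\circ\pi$, and subdivide the preimages of the pieces into smooth subvarieties.
\end{proof}

We now turn to periodic points. The deduction of periodic points from Theorem~\ref{thm:H}, and the idea of lifting isolated ones from a closed fibre, go back to Fakhruddin \cite{Fa}.

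\begin{prop}\label{prop:periodic}
Let $Y$ be a smooth variety over $k$, let $Y^\circ\subseteq Y$ be a nonempty open subset, and let $g\colon Y^\circ\to Y$ be a dominant morphism with zero differential. Then $g$ has a periodic $k$-point whose orbit lies in $Y^\circ$.
\end{prop}

\begin{proof}
After shrinking $Y^\circ$ we may assume that $g$ is flat. Choose a finitely generated $\FF_p$-subalgebra $\Lambda\subseteq k$ and models $g\colon\mathcal Y^\circ\to\mathcal Y$ over $\Lambda$. Enlarging $\Lambda$, we may assume that $\mathcal Y$ is smooth over $\Lambda$ with geometrically irreducible fibres, that $\mathcal Y^\circ$ meets every fibre, and that $g$ is flat with zero differential over $\Lambda$.

Let $s$ be a closed point of $\Spec\Lambda$, with residue field $\FF_q$. The map $g_s$ is flat, hence dominant. By Theorem~\ref{thm:H}, there is $y\in\mathcal Y^\circ_s(\overline{\FF}_q)$ with $g(y)=\Fr^a(y)$. Since $\Fr$ commutes with $g_s$ and preserves $\mathcal Y_s^\circ$, we get $g^j(y)=\Fr^{aj}(y)\in\mathcal Y_s^\circ$ for all $j$. The point $y$ is defined over a finite field, so $g^m(y)=y$ for some $m\geqslant1$.

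Let $\mathcal Y_m\subseteq\mathcal Y^\circ$ be the open set on which $g^m$ is defined, and let $\Phi\subseteq\mathcal Y_m$ be the fixed scheme of $g^m$. We have just seen that $\Phi$ is nonempty. Near any point of $\Phi$, choose \'etale coordinates $z_1,\dots,z_l$ for $\mathcal Y$ over $\Lambda$. There $\Phi$ is defined by the functions $z_i-z_i\circ g^m$, whose differentials are the $dz_i$. Thus $\Phi$ is \'etale over $\Lambda$. Its image in $\Spec\Lambda$ is open and nonempty, so it contains the generic point. Since $k$ is algebraically closed, $\Phi\otimes_\Lambda k$ has a $k$-point.
\end{proof}

\begin{cor}\label{cor:chains}
Let $\theta\colon C(k)\to M(k)$ be piecewise inseparable. Suppose that for every $j$ there are $t_0,\dots,t_j\in C(k)$ with $\theta(t_i)=t_{i+1}$ for $i<j$. Then $\theta$ has a periodic point whose orbit lies in $C$.
\end{cor}

\begin{proof}
Let $C_j$ be the set of points $t_0$ that occur in a sequence $t_{-j},\dots,t_j$ of points of $C$ with $\theta(t_i)=t_{i+1}$. The sets $C_j$ are constructible, nonempty and decreasing, and $C_{j+1}\subseteq\theta(C_j)$. Choose $j$ such that $C_j$ and $C_{j+1}$ have the same closure. Let $Z_1,\dots,Z_m$ be the irreducible components of this closure that have maximal dimension $\delta$. Choose dense smooth open subsets $Z_i^\circ\subseteq Z_i$, contained in $C_j$, on which $\theta$ is a morphism with zero differential.

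The set $C_j\setminus\bigcup Z_i^\circ$ has dimension less than $\delta$, and so does its image under $\theta$. Since $C_{j+1}\subseteq\theta(C_j)$, every $Z_i$ is the closure of $\theta(Z_l^\circ)$ for some $l$. Therefore $\theta$ induces dominant rational maps that permute $Z_1,\dots,Z_m$. Some iterate of $\theta$ then restricts to a dominant morphism with zero differential from a dense open subset of $Z_1^\circ$ to $Z_1^\circ$, with all intermediate iterates in $C$. Apply Proposition~\ref{prop:periodic} to this morphism.
\end{proof}

\begin{thm}\label{thm:transfer}
Let $X$ be smooth, quasi-projective and pseudoconcave. Let $\PP$ be a property of isomorphism classes of vector bundles of rank $r$ on $X$. Assume that:
\begin{enumerate}[label=(\alph*),align=left,leftmargin=*,nosep]
\item the set of $P\in T(L)$ such that $V_P$ has $\PP$ is constructible;
\item if $V$ has $\PP$, then so does $F^*V$;
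\item every $F$-periodic bundle of rank $r$ has $\PP$.
\end{enumerate}
Then for every stratified bundle $E$ of rank $r$, all the bundles $E_n$ have $\PP$.
\end{thm}

\begin{proof}
Suppose that some $E_m$ does not have $\PP$. By (b), no $E_n$ with $n\geqslant m$ has $\PP$. By Proposition~\ref{prop:bounded} we may increase $m$ so that $E_n$ is bounded for all $n\geqslant m$. Let $D$ and $\theta$ be as in Lemma~\ref{lem:theta}, and put
\[
 C=\{P\in D\mid V_P\text{ does not have }\PP\}.
\]
This set is constructible by (a), and the restriction of $\theta$ to $C$ is piecewise inseparable.

Given $j$, let $n=m+j+1$. By Lemma~\ref{lem:present} there is $t_0\in T(L)(k)$ with $V_{t_0}\cong E_n$. By induction on $i\leqslant j$, the point $t_i=\theta^i(t_0)$ is defined, satisfies $V_{t_i}\cong E_{n-i}$, and lies in $C$. So Corollary~\ref{cor:chains} gives $P\in C(k)$ and $f>0$ with $\theta^f(P)=P$. Then $F^{f*}V_P\cong V_P$, while $V_P$ does not have $\PP$. This contradicts (c).
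\end{proof}

\section{The category of stratified bundles}

In this section we apply Theorem~\ref{thm:transfer} to compare stratified bundles with the fundamental group. Throughout, $X$ is smooth, quasi-projective and pseudoconcave.

\begin{thm}\label{thm:gieseker}
The group $\pi_1(X)$ is trivial if and only if every stratified bundle on $X$ is trivial. More precisely, if $X$ carries a nontrivial stratified bundle of rank $r$, then $\pi_1(X)$ has a nontrivial continuous representation in $GL_r(\FF_q)$ for some power $q$ of $p$.
\end{thm}

\begin{proof}
Suppose that all such representations are trivial. By Theorem~\ref{thm:LS}, every $F$-periodic bundle of rank $r$ is trivial. Triviality is constructible by Lemma~\ref{lem:iso}(b), and it is preserved by $F^*$. So if $E$ is a stratified bundle of rank $r$, then every $E_n$ is trivial by Theorem~\ref{thm:transfer}. Hence $E$ is trivial by Lemma~\ref{lem:basic}(a).

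Conversely, let $g\colon Y\to X$ be a connected finite \'etale cover of degree greater than one, and put $V=g_*\OO_Y$. Since $g$ is \'etale, $F^*V\cong V$, so the constant sequence $(V)$ is a stratified bundle. By Lemma~\ref{lem:basic} we have $H^0(X,V)=H^0(Y,\OO_Y)=k$. So $V$ is not trivial.
\end{proof}

\begin{cor}\label{cor:finite}
If $\pi_1(X)$ is finite, then every stratified bundle on $X$ becomes trivial on the universal cover of $X$.
\end{cor}

\begin{proof}
The universal cover is pseudoconcave by Lemma~\ref{lem:basic}(b), so Theorem~\ref{thm:gieseker} applies to it.
\end{proof}

\begin{thm}\label{thm:relative}
Let $h\colon Y\to X$ be a morphism from a pseudoconcave variety such that $\pi_1(Y)\to\pi_1(X)$ is trivial. Then $h^*E$ is trivial for every stratified bundle $E$ on $X$.
\end{thm}

\begin{proof}
Say that $V$ has $\PP$ if $h^*V$ is trivial. Pullback of matrices is a linear map $M(L)\to M(h^*L)$, and $h^*V_P\cong V_{h^*P}$. So $\PP$ is constructible by Lemma~\ref{lem:iso}(b) applied to $Y$. It is preserved by $F^*$, and $F$-periodic bundles have it by Theorem~\ref{thm:LS}. Now use Theorem~\ref{thm:transfer} and Lemma~\ref{lem:basic}(a).
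\end{proof}

\begin{thm}\label{thm:abelian}
If $\pi_1(X)$ is abelian and has no quotient of order $p$, then every stratified bundle on $X$ is a direct sum of stratified line bundles.
\end{thm}

\begin{proof}
The finite quotients of $\pi_1(X)$ are abelian of order prime to $p$, so their representations over $k$ are sums of characters. By Theorem~\ref{thm:LS}, every $F$-periodic bundle is a sum of line bundles. This property is preserved by $F^*$, and it is constructible by Lemma~\ref{lem:iso}(b). Now use Theorem~\ref{thm:transfer} and Lemma~\ref{lem:basic}(c).
\end{proof}

\section{Stratified bundles over strongly \texorpdfstring{$F$}{F}-regular rings}

In this section $(R,\m,k)$ is a complete strongly $F$-regular local ring, and $U$ is the regular locus of $\Spec R$. Thus $R$ is a normal domain, and for each $c\neq0$ there is an $R$-linear map $F^e_*R\to R$, for some $e$, that sends $c$ to $1$. Here \eqref{eq:adj} confines a stratified bundle to a finite list, so no dynamical argument is needed.

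Following \cite{DS}, we put $M(e)=(F^{e*}M)^{**}$ for a finitely generated reflexive module $M$. Then \eqref{eq:adj} reads
\begin{equation}\label{eq:local}
 \Hom_R(M,F^e_*R)\cong F^e_*\bigl(M(e)^*\bigr).
\end{equation}
We say that $c\in R$ \emph{stably annihilates} a module if multiplication by $c$ on it factors through a finite free module. This property passes to direct summands and to duals. The next lemma is a form of a standard argument for test elements.

\begin{lemma}\label{lem:stable}
Let $M$ be a finitely generated torsion-free $R$-module. There is $c\neq0$ that stably annihilates $F^n_*M$ for all $n\geqslant0$.
\end{lemma}

\begin{proof}
Choose $b\neq0$ that multiplies each of $M$ and $F_*R$ into a free submodule. We show by induction that $c=b^2$ works. If $b^2$ stably annihilates $F^n_*M$, then so does $b^p$. Applying $F_*$, we see that multiplication by $b$ on $F^{n+1}_*M$ factors through a finite sum of copies of $F_*R$. Since $b$ stably annihilates $F_*R$, it follows that $b^2$ stably annihilates $F^{n+1}_*M$.
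\end{proof}

The use of a single module $F^e_*R$ in the next proof follows Polstra \cite{Po}.

\begin{prop}\label{prop:finite}
Let $E$ be a stratified bundle of rank $r$ on $U$, and put $M_n=\Gamma(U,E_n)$. There is $e$ such that for all $n\geqslant e$, every indecomposable summand of $M_n$ is a summand of $F^e_*R$.
\end{prop}

\begin{proof}
The modules $M_n$ are reflexive, and $M_n(j)\cong M_{n-j}$ for $j\leqslant n$. By \eqref{eq:local} we have $\Hom_R(M_n^*,F^n_*R)\cong F^n_*M_0$. Since $R$ is a summand of $F^n_*R$, the module $M_n$ is a summand of $F^n_*M_0$. So by Lemma~\ref{lem:stable}, one element $c\neq0$ stably annihilates every $M_n$. Choose $e$ and $\varphi\colon F^e_*R\to R$ with $\varphi(c^r)=1$.

Let $n\geqslant e$, let $K$ be an indecomposable summand of $M_n$, and put $G=K(e)^*$. This is a summand of $M_{n-e}^*$ of some rank $\rho$ with $1\leqslant\rho\leqslant r$. So there are maps $\alpha\colon G\to R^l$ and $\beta\colon R^l\to G$ with $\beta\alpha=c$. The entries of the matrix $\alpha\beta$ lie in the trace ideal of $G$, and its characteristic polynomial is $x^{l-\rho}(x-c)^\rho$. Hence $c^r$ lies in the trace ideal of $G$. Since $R$ is local and $\varphi(c^r)=1$, there are $g\in G$ and $\gamma\in G^*$ such that $\varphi(\gamma(g))$ is a unit. Thus $F^e_*G$ has a free summand.

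By \eqref{eq:local}, $F^e_*G\cong\Hom_R(K,F^e_*R)$. The trace pairing identifies the dual of this module with $\Hom_R(F^e_*R,K)$, because both are reflexive and the pairing is perfect on $U$. So there are maps $u\colon K\to F^e_*R$ and $v\colon F^e_*R\to K$ with $\tr(vu)=1$.

The ring $\End_R(K)$ is local since $R$ is complete. If $w$ lies in its radical, then $w^{p^a}\in\m\End_R(K)$ for large $a$. Traces of endomorphisms lie in $R$ by normality, so $\tr(w)^{p^a}=\tr(w^{p^a})\in\m$. Therefore $vu$ is not in the radical. It is an automorphism, and $K$ is a summand of $F^e_*R$.
\end{proof}

\begin{thm}\label{thm:local}
Every stratified bundle $E$ on $U$ becomes trivial on a finite \'etale cover of $U$. In particular, if $\pi_1(U)$ is trivial, then $E$ is trivial.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:finite} and the Krull--Schmidt theorem, the $E_n$ fall into finitely many isomorphism classes. So for each $m$ there are $n'>n\geqslant m$ with $E_{n'}\cong E_n$. Then $E_{n'}$ is $F$-periodic, and so is its Frobenius pullback $E_m$. By Theorem~\ref{thm:LS}, one connected finite \'etale cover $U'\to U$ trivializes all the bundles $E_n$.

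The ring $S=\Gamma(U',\OO_{U'})$ is the normalization of $R$ in the function field of $U'$. It is a complete local domain, with maximal ideal $\n$ and residue field $k$. The modules $\Gamma_n=\Gamma(U',E_n)$ are free over $S$. The $p$-linear maps $\sigma\colon\Gamma_{n+1}\to\Gamma_n$ send bases to bases, so they are bijective modulo $\n$.

Given $\bar v_0\in\Gamma_0/\n\Gamma_0$, choose $v_n\in\Gamma_n$ such that $v_0$ lifts $\bar v_0$ and $\sigma(v_{n+1})\equiv v_n$ modulo $\n$. Since $\sigma^j(\n\Gamma_{n+j})\subseteq\n^{p^j}\Gamma_n$, the limits $w_n=\lim_j\sigma^j(v_{n+j})$ exist. They satisfy $\sigma(w_{n+1})=w_n$ and $w_n\equiv v_n$ modulo $\n$. Applying this to a basis of $\Gamma_0/\n\Gamma_0$ gives compatible bases of all the $\Gamma_n$.
\end{proof}

\section{Geometric applications}\label{sec:geom}

We first remove the hypothesis $k=\overline{\FF}_p$ from the main theorem of \cite{ES1}.

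\begin{cor}\label{cor:normal}
Let $\overline X$ be a normal projective variety over an algebraically closed field of characteristic $p>0$. Let $X\subseteq\overline X$ be a smooth open subset whose complement has codimension at least two. If $\pi_1(X)$ is trivial, then every stratified bundle on $X$ is trivial.
\end{cor}

\begin{proof}
A line bundle on $X$ is the restriction of $\OO_{\overline X}(\Gamma)$ for a Weil divisor $\Gamma$. Its space of sections is $H^0(\overline X,\OO_{\overline X}(\Gamma))$, which is finite-dimensional. So Theorem~\ref{thm:gieseker} applies.
\end{proof}

In the next result the boundary need not be contractible to points of a projective surface.

\begin{cor}\label{cor:surface}
Let $\overline X$ be a smooth projective surface, and let $\Delta\subset\overline X$ be a curve whose components have negative definite intersection matrix. Put $X=\overline X\setminus\Delta$. If $\pi_1(X)$ is trivial, then every stratified bundle on $X$ is trivial.
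\end{cor}

\begin{proof}
Let $\Gamma$ be a divisor on $\overline X$, and let $s$ be a nonzero section of $\OO(\Gamma)$ over $X$. Write $\operatorname{div}(s)+\Gamma=G^+-G^-$, where $G^+$ and $G^-$ are effective without common components. Then $G^-$ is supported on $\Delta$, and
\[
 0\leqslant G^+\cdot G^-=\Gamma\cdot G^-+(G^-)^2 .
\]
By negative definiteness, only finitely many divisors $G^-$ satisfy this inequality. If $G$ bounds them all, then $H^0(X,\OO(\Gamma))\subseteq H^0(\overline X,\OO(\Gamma+G))$. So $X$ is pseudoconcave, and Theorem~\ref{thm:gieseker} applies.
\end{proof}

\begin{cor}
Let $X$ be the regular locus of a globally $F$-regular projective variety over $k$. Then every stratified bundle on $X$ becomes trivial on a finite \'etale cover.
\end{cor}

\begin{proof}
The Nori fundamental group scheme of $X$ is finite by \cite{Vi1}, so $\pi_1(X)$ is finite. As in Corollary~\ref{cor:normal}, $X$ is pseudoconcave. Apply Corollary~\ref{cor:finite}.
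\end{proof}

\begin{rmk}\label{rmk:open}
Proposition~\ref{prop:bounded} holds on every smooth quasi-projective variety. Pseudoconcavity is what makes the spaces of matrices finite-dimensional. It fails, for example, for the complement of an irreducible curve of self-intersection zero on a smooth projective surface, even when that complement has only constant functions. Our argument does not decide Gieseker's conjecture for such varieties.
\end{rmk}

\begin{thebibliography}{GKP}

\bibitem[Ba]{Ba} G. Battiston, \emph{Gieseker conjecture for homogeneous spaces}, arXiv:1612.02154.

\bibitem[DS]{DS} H. Dao and T. Se, \emph{Finite $F$-type and $F$-abundant modules}, arXiv preprint, 2016.

\bibitem[Es]{Es} H. Esnault, \emph{On flat bundles in characteristic $0$ and $p>0$}, European Congress of Mathematics (Krak\'ow, 2012), Eur. Math. Soc., 2013.

\bibitem[EM]{EM} H. Esnault and V. Mehta, \emph{Simply connected projective manifolds in characteristic $p>0$ have no nontrivial stratified bundles}, Invent. Math. \textbf{181} (2010), 449--465.

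\bibitem[ES1]{ES1} H. Esnault and V. Srinivas, \emph{Simply connected varieties in characteristic $p>0$}, with an appendix by J.-B. Bost, Compos. Math. \textbf{152} (2016), 255--287.

\bibitem[ES2]{ES2} H. Esnault and V. Srinivas, \emph{A relative version of Gieseker's problem on stratifications in characteristic $p>0$}, Int. Math. Res. Not. (2019); arXiv:1705.06249.

\bibitem[ESu]{ESu} H. Esnault and X. Sun, \emph{Stratified bundles and \'etale fundamental group}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{13} (2014).

\bibitem[Fa]{Fa} N. Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. \textbf{18} (2003), 109--122.

\bibitem[Gi]{Gi} D. Gieseker, \emph{Flat vector bundles and the fundamental group in non-zero characteristics}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2} (1975), 1--31.

\bibitem[GKP]{GKP} D. Greb, S. Kebekus and T. Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. \textbf{165} (2016).

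\bibitem[Hr]{Hr} E. Hrushovski, \emph{The elementary theory of the Frobenius automorphisms}, arXiv:math/0406514.

\bibitem[Ka]{Ka} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

\bibitem[Ke]{Ke} D. Keeler, \emph{Fujita's conjecture and Frobenius amplitude}, Amer. J. Math. \textbf{130} (2008).

\bibitem[Ki]{Ki} L. Kindler, \emph{Evidence for a generalization of Gieseker's conjecture on stratified bundles in positive characteristic}, Doc. Math. \textbf{18} (2013); arXiv:1210.7634.

\bibitem[LS]{LS} H. Lange and U. Stuhler, \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. \textbf{156} (1977), 73--83.

\bibitem[La]{La} A. Langer, \emph{Relative Gieseker's problem on $F$-divided bundles}, arXiv:2510.10583.

\bibitem[LZ]{LZ} A. Langer and L. Zhang, \emph{$F$-divided bundles on normal $F$-finite schemes}, arXiv:2510.10582.

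\bibitem[Po]{Po} T. Polstra, \emph{A theorem about maximal Cohen--Macaulay modules}, Int. Math. Res. Not. (2022).

\bibitem[Sc]{Sc} K. Schwede, \emph{A canonical linear system associated to adjoint divisors in characteristic $p>0$}, J. Reine Angew. Math. \textbf{696} (2014).

\bibitem[Va]{Va} Y. Varshavsky, \emph{Intersection of a correspondence with a graph of Frobenius}, J. Algebraic Geom. \textbf{27} (2018), 1--20.

\bibitem[Vi1]{Vi1} C. Vial, \emph{Fundamental group schemes of globally $F$-regular varieties}, arXiv:2607.26785.

\bibitem[Vi2]{Vi2} C. Vial, \emph{Quasi-torsor covers of local splinters are tame}, arXiv:2612.13485.

\end{thebibliography}

\end{document}
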